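\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lemma}{Lemma}
\newtheorem{corl}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\IBMO}{\operatorname{I}(\BMO)}
\newcommand{\zyg}{\Lambda_{\ast}}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\title{Approximation in the Zygmund Class\\ with a Prescribed Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a continuous function $f$ on the line and $\eps\ge0$, we determine, up to absolute constants, the least $\BMO$ norm of $g'$ among the functions $g$ at Zygmund distance at most $\eps$ from $f$. There is no loss in $\eps$. In particular, we decide which Zygmund functions have a best approximation in $\IBMO$. For the H\"older--Zygmund classes on $\R^d$ we find the exact range of exponents in which these results persist, and we prove a sharp substitute valid for all exponents. The method also applies to approximation by functions with derivative in $L^p$, $1<p<\infty$.
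\end{abstract}

\section{Introduction}

The \emph{Zygmund class} $\zyg$ consists of the continuous functions $f\colon\R\to\R$ whose \emph{second divided differences}
\[
\Delta_2f(x,h)=\frac{f(x+h)-2f(x)+f(x-h)}{|h|},\qquad x\in\R,\ h\neq0,
\]
are bounded. It carries the seminorm $\norm{f}{\ast}=\sup|\Delta_2f|$, and it contains the space $\IBMO$ of primitives of functions of bounded mean oscillation. Throughout, $|A|$ and $\chi_A$ are the measure and the indicator of a set $A$, and $t_+=\max(t,0)$. The constants implicit in $\lesssim$ and $\simeq$ depend only on the dimension and on the exponents involved.

R.~Strichartz \cite{Str80} described $\IBMO$ by a Carleson condition.

\begin{thmA}[R.~Strichartz]\label{thm:Str}
A continuous function $g$ belongs to $\IBMO$ if and only if the supremum
\[
\sup_I\frac1{|I|}\int_I\int_0^{|I|}|\Delta_2g(x,h)|^2\,\frac{dh\,dx}{h}
\]
over all bounded intervals is finite. It is then comparable to $\norm{g'}{\BMO}^2$.
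\end{thmA}

For $\eps\ge0$, let $A(f,\eps)$ be the set of points $(x,h)$, $h>0$, at which $|\Delta_2f(x,h)|>\eps$, and put
\[
C(f,\eps)=\sup_I\frac1{|I|}\int_I\int_0^{|I|}\chi_{A(f,\eps)}(x,h)\,\frac{dh\,dx}{h}.
\]
The next result, from \cite{NS20}, is a real variable counterpart of a theorem of P.~Jones on the Bloch space (see \cite{GZ93}).

\begin{thmA}[A.~Nicolau, O.~Soler i Gibert]\label{thm:NS}
If $f\in\zyg$ has compact support, then its distance to $\IBMO$ in the Zygmund seminorm is comparable to
\[
\eps_0(f)=\inf\{\eps>0\colon C(f,\eps)<\infty\}.
\]
\end{thmA}

E.~Saksman and O.~Soler i Gibert \cite{SS22} extended Theorem \ref{thm:NS} to the inhomogeneous H\"older and Zygmund classes on $\R^d$. F.~Dai, E.~Saksman, D.~Yang, W.~Yuan and Y.~Zhang \cite{DSYYZ25,DSYYZ26} treated every order of smoothness and many other subspaces, among them those of Sobolev and Triebel--Lizorkin type. The distance to the Lipschitz functions was recently estimated by B.~Hu and X.~Zhou \cite{HZ26}. All these theorems give a distance up to a multiplicative constant.

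We study a finer question. Given $f$ and $\eps$, is there $g\in\IBMO$ with $\norm{f-g}{\ast}\le\eps$, and how large must $g$ be? That is, we want to compute
\[
E(f,\eps)=\inf\{\norm{g'}{\BMO}\colon g\in\IBMO,\ \norm{f-g}{\ast}\le\eps\},
\]
where $\inf\emptyset=\infty$. Even the exact value of the distance would only locate the point where $E(f,\cdot)$ becomes infinite. It would give no bound for $E(f,\cdot)$, and it would not say what happens at that point.

Let $\D$ be the usual family of dyadic intervals. For $J\in\D$ set
\[
\omega_J(f)=\sup\{|\Delta_2f(x,h)|\colon x\in J,\ |J|/2<|h|\le|J|\}.
\]
Our main result answers the question with the same $\eps$ on both sides, and with no assumption on $f$ besides continuity.

\begin{thm}\label{thm:main}
For every continuous $f\colon\R\to\R$ and every $\eps\ge0$,
\begin{equation}\label{eq:main}
E(f,\eps)\simeq\sup_{I\in\D}\Bigg(\frac1{|I|}\sum_{J\in\D,\,J\subseteq I}(\omega_J(f)-\eps)_+^2\,|J|\Bigg)^{1/2},
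\end{equation}
with absolute constants. In particular, there is $g\in\IBMO$ with $\norm{f-g}{\ast}\le\eps$ if and only if the right-hand side is finite.
\end{thm}

The case $\eps=0$ is a classical variant of Theorem \ref{thm:Str}, essentially contained in the work of J.~Dorronsoro \cite{Dor85} and P.~Jones \cite{Jon89}. In the language of Theorem \ref{thm:NS} we obtain the following.

\begin{corl}\label{cor:main}
Let $f\in\zyg$ and $\eps\ge0$. If $C(f,\eps)<\infty$, there is $g\in\IBMO$ with
\[
\norm{f-g}{\ast}\le\eps,\qquad \norm{g'}{\BMO}\lesssim\norm{f}{\ast}\,C(f,\eps)^{1/2}.
\]
Moreover, $f$ has a best approximation in $\IBMO$ if and only if the right-hand side of \eqref{eq:main} is finite for $\eps=\eps_0(f)$. This is the case whenever $C(f,\eps_0(f))<\infty$.
\end{corl}

The same construction applies to homogeneous Sobolev spaces.

\begin{thm}\label{thm:sobolev}
Let $1<p<\infty$. For every continuous $f\colon\R\to\R$ and every $\eps\ge0$,
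\[
\inf\{\norm{g'}{L^p}\colon g'\in L^p,\ \norm{f-g}{\ast}\le\eps\}
\simeq\Bigg\lVert\Big(\sum_{J\in\D}(\omega_J(f)-\eps)_+^2\,\chi_J\Big)^{1/2}\Bigg\rVert_{L^p}.
\]
\end{thm}

We turn to $\R^d$ and to an arbitrary order of smoothness $0<s<2$. For a continuous $f\colon\R^d\to\R$ write
\[
D_hf(x)=f(x+h)-2f(x)+f(x-h),\qquad \Delta_2f(x,h)=|h|^{-s}D_hf(x),
\]
and again $\norm{f}{\ast}=\sup|\Delta_2f|$. Now $\D$ is the family of half-open dyadic cubes, and $l(Q)$ is the side length of $Q$. For $Q\in\D$ let
\[
W_Q=\{(x,h)\colon x\in Q,\ l(Q)/2<|h|\le l(Q)\},\qquad \omega_Q(f)=\sup_{W_Q}|\Delta_2f|.
\]
As in \cite{SS22}, $A(f,\eps)$ is the set of $(x,t)\in\R^d\times(0,\infty)$ with $\max_{|h|=t}|\Delta_2f(x,h)|>\eps$. The quantity $C(f,\eps)$ is defined as before, using the boxes $Q\times(0,l(Q))$ over all cubes $Q$ with sides parallel to the axes. For $1\le q<\infty$ we measure the excess of $|\Delta_2f|$ over $\eps$ in two ways:
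\begin{align*}
N_q(f,\eps)^q&=\sup_{R\in\D}\frac1{|R|}\sum_{Q\in\D,\,Q\subseteq R}(\omega_Q(f)-\eps)_+^q\,|Q|,\\
L_q(f,\eps)^q&=\sup_Q\frac1{|Q|}\int_Q\int_{|h|\le l(Q)}\big(|\Delta_2f(x,h)|-\eps\big)_+^q\,\frac{dh\,dx}{|h|^d}.
\end{align*}
The second supremum is over all cubes; restricting it to $\D$ changes it by a bounded factor. Finally, put $[g]_q=L_q(g,0)$ and
\[
E_q(f,\eps)=\inf\{[g]_q\colon g\text{ continuous},\ \norm{f-g}{\ast}\le\eps\}.
\]
The seminorm $[\,\cdot\,]_q$ is of the Triebel--Lizorkin type $\dot F^s_{\infty,q}$. For $q=2$ it describes the $\BMO$-Sobolev space of order $s$ modulo affine functions \cite{Str80}; when $s=1$ these are the functions with gradient in $\BMO$.

\begin{thm}\label{thm:range}
Let $d\ge1$, $0<s<2$ and $1\le q<\infty$.
\begin{enumerate}[(a)]
\item The estimate $E_q(f,\eps)\simeq N_q(f,\eps)$ holds for all continuous $f$ and all $\eps\ge0$ if and only if $q>d/s$.
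\item If $q\ge(d+1)/s$, $\norm{f}{\ast}<\infty$ and $\eps\ge0$, then
\[
E_q(f,\eps)\lesssim\norm{f}{\ast}\,C(f,\eps)^{1/q}.
\]
On the other hand, there is a periodic $f$ with $\norm{f}{\ast}<\infty$ and $C(f,1)<\infty$ such that $E_q(f,1)=\infty$ for every $q<(d+1)/s$.
\end{enumerate}
\end{thm}

Thus the setting of Theorem \ref{thm:NS}, where $d=s=1$ and $q=2$, lies exactly on the critical line, and the first assertion of Corollary \ref{cor:main} is false for the Zygmund class in every dimension $d\ge2$. If one allows a small relative loss in the error, there is a two-sided estimate for all exponents.

\begin{thm}\label{thm:loss}
Let $d\ge1$, $0<s<2$ and $1\le q<\infty$. For every continuous $f$, every $\eps>0$ and every $0<\delta\le1$,
\[
\delta^{2d/(sq)}E_q(f,(1+\delta)\eps)\lesssim L_q(f,\eps)\le E_q(f,\eps).
\]
The exponent $2d/(sq)$ cannot be lowered.
\end{thm}

The last assertion also shows that the suprema $\omega_J$ in Theorem \ref{thm:main} are needed: the right-hand side of \eqref{eq:main} cannot be replaced by $L_2(f,\eps)$.

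In the dyadic model of \cite{NS20} there is no loss in the error, because the dyadic second differences can be modified independently of each other. This is impossible in the continuous setting. We use instead that convolution with a probability measure does not increase second differences. We combine mollifications at all scales, with slowly varying coefficients, into an operator that removes a fixed fraction of a majorant of the excess, and then we iterate. The key inequality is in the spirit of the maximum principles for nonlocal diffusions of \cite{KNV07} and \cite{CV12}. Iterated local mollification was used by S.~M\"uller \cite{Mul99} to truncate gradients under a convex constraint. Our majorants are related to those of \cite{FJ90} and to the frequency envelopes of \cite{Tao01}.

Section \ref{sec:prelim} gathers some estimates of a standard nature. Section \ref{sec:pointwise} contains the main construction. In Section \ref{sec:carleson} we deduce Theorem \ref{thm:main}, Corollary \ref{cor:main} and the estimates in Theorems \ref{thm:range} and \ref{thm:loss}, whose sharpness is shown in Section \ref{sec:sharp}. Theorem \ref{thm:sobolev} is proved in Section \ref{sec:sobolev}, and Section \ref{sec:open} lists two questions that we leave open.

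\section{Preliminaries}\label{sec:prelim}

Fix an even function $\phi\ge0$ of class $C^\infty$, supported in $\{|x|\le1/2\}$ and with integral $1$. For $j\in\Z$ and continuous $f$ set
\[
\phi_j(x)=2^{-jd}\phi(2^{-j}x),\qquad S_jf=\phi_j*\phi_j*f,\qquad f_j=S_{j-1}f-S_jf.
\]
Then $f=S_jf+\sum_{i\le j}f_i$ locally uniformly. Define
\[
A_jf=2^{-js}\Big(4^j|\nabla^2S_jf|+\sum_{k=0}^22^{jk}|\nabla^kf_j|\Big).
\]
If $\psi$ is an even test function with integral zero, then $\psi*f(z)=\frac12\int\psi(h)D_hf(z)\,dh$. We apply this to the inner convolutions in
\[
f_j=(\phi_{j-1}+\phi_j)*\big((\phi_{j-1}-\phi_j)*f\big),\qquad \nabla^2S_jf=\phi_j*(\nabla^2\phi_j*f),
\]
and let the derivatives of $f_j$ fall on the outer factor. This gives
\begin{equation}\label{eq:Aj}
A_jf(x)\lesssim2^{-j(s+2d)}\int_{|z-x|\le2^j}\int_{|h|\le2^j}|D_hf(z)|\,dh\,dz.
\end{equation}

Several series below converge only after affine functions are subtracted from their terms. This does not affect second differences, and we say that they converge \emph{modulo affine functions}.

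\begin{lemma}\label{lem:affine}
Let $v_n$ be continuous functions with $\sum_n\sup_{|x|,|h|\le T}|D_hv_n(x)|<\infty$ for every $T$. Then there are affine functions $\ell_n$ such that $\sum_n(v_n-\ell_n)$ converges locally uniformly.
\end{lemma}

\begin{proof}
Let $\ell_n$ agree with $v_n$ at the origin and at the $d$ coordinate vectors. Fix $j\ge0$ and let $\gamma_n$ be the supremum in the statement for $T=2^{j+1}$. On the ball $\{|x|\le2^j\}$ we have $|v_n-S_jv_n|\le\gamma_n$, since $\phi$ is even, and $4^j|\nabla^2S_jv_n|\lesssim\gamma_n$ by \eqref{eq:Aj}. So $v_n$ is within $C\gamma_n$ of an affine function on this ball. Comparing that function with $\ell_n$ at the $d+1$ interpolation points, we get $|v_n-\ell_n|\le C_j\gamma_n$ on the ball.
\end{proof}

For a sequence $a=(a_Q)_{Q\in\D}$ of nonnegative numbers write
\[
\norm{a}{(q)}=\sup_{R\in\D}\Big(\frac1{|R|}\sum_{Q\subseteq R}a_Q^q\,|Q|\Big)^{1/q}.
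\]
Note that $\sup_Qa_Q\le\norm{a}{(p)}\le\norm{a}{(q)}$ when $p\ge q$. Given $\alpha,\beta>0$, the \emph{envelope} of $a$ is the sequence
\[
a_P^*=\sup\bigg\{\Big(\frac{l(P)}{l(R)}\Big)^\alpha\Big(\frac{l(Q)}{l(R)}\Big)^\beta a_Q\colon Q,R\in\D,\ P\subseteq R,\ Q\subseteq3R\bigg\},
\]
where $3R$ is the half-open cube concentric with $R$ and three times as wide.

\begin{lemma}\label{lem:envelope}
If $\beta q>d$, then $\norm{a^*}{(q)}\lesssim\norm{a}{(q)}$.
\end{lemma}

\begin{proof}
Let $b_R=\sup_{Q\subseteq3R}(l(Q)/l(R))^\beta a_Q$. Then
\[
b_R^q|R|\le\sum_{Q\subseteq3R}\Big(\frac{l(Q)}{l(R)}\Big)^{\beta q-d}a_Q^q|Q|.
\]
A given $Q$ lies in $3R$ for at most $3^d$ cubes $R$ of each size, and only if $l(R)\ge l(Q)/2$. Hence, for $R_0\in\D$, we have $\sum_{R\subseteq R_0}b_R^q|R|\lesssim\sum_{Q\subseteq3R_0}a_Q^q|Q|$, and so $\norm{b}{(q)}\lesssim\norm{a}{(q)}$. Next,
\begin{align*}
\sum_{P\subseteq R_0}(a_P^*)^q|P|&\le\sum_Rb_R^q\sum_{P\subseteq R\cap R_0}\Big(\frac{l(P)}{l(R)}\Big)^{\alpha q}|P|\\
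&\lesssim\sum_{R\subseteq R_0}b_R^q|R|+|R_0|\sum_{R\supsetneq R_0}b_R^q\Big(\frac{l(R_0)}{l(R)}\Big)^{\alpha q}\lesssim\norm{b}{(q)}^q|R_0|.\qedhere
\end{align*}
\end{proof}

For $Q\in\D$ with $l(Q)=2^j$, put $a_Q(f)=\sup_{3Q}A_jf$.

\begin{lemma}\label{lem:compare}
Let $f$ be continuous and $1\le q<\infty$.
\begin{enumerate}[(i)]
\item There is $C_0=C_0(d,s)$ such that $\norm{(a(f)-C_0\eps)_+}{(q)}\lesssim L_q(f,\eps)$ for all $\eps\ge0$. In particular, $\norm{a(f)}{(q)}\lesssim[f]_q$.
\item If $\beta<s$, then $\omega_P(f)\lesssim a(f)^*_P$ for all $P\in\D$.
\item We have $[f]_q\lesssim\norm{\omega(f)}{(q)}$. If $p\ge q$ and $p>d/s$, then
\[
\norm{f}{\ast}\le\norm{\omega(f)}{(p)}\lesssim[f]_q.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:Aj}, $a_Q(f)$ is at most a constant $C_0$ times the mean of $|\Delta_2f|$ over $5Q\times\{|h|\le l(Q)\}$. By Jensen's inequality,
\[
\sum_{Q\subseteq R}(a_Q(f)-C_0\eps)_+^q|Q|\lesssim\sum_{2^j\le l(R)}2^{-jd}\int_{5R}\int_{|h|\le2^j}(|\Delta_2f|-\eps)_+^q\,dh\,dx.
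\]
Since $\sum_{2^j\ge|h|}2^{-jd}\lesssim|h|^{-d}$, this proves (i).

If $(x,h)\in W_P$ and $l(P)=2^j$, the segment from $x-h$ to $x+h$ lies in $3P$. Therefore
\[
|D_hf(x)|\lesssim4^j\sup_{3P}|\nabla^2S_jf|+\sum_{i\le j}\sup_{3P}|f_i|
\lesssim a(f)_P^*\sum_{i\le j}2^{is}2^{\beta(j-i)}\lesssim2^{js}a(f)_P^*,
\]
which is (ii). The first estimate in (iii) holds because the sets $W_Q$, $Q\subseteq R$, partition $R\times\{0<|h|\le l(R)\}$, and $W_Q$ has measure comparable to $|Q|$ with respect to $|h|^{-d}dh\,dx$. For the second, take $d/p<\beta<s$ and $\alpha=1$. By (ii), Lemma \ref{lem:envelope} and (i),
\[
\norm{\omega(f)}{(p)}\lesssim\norm{a(f)}{(p)}\le\norm{a(f)}{(q)}\lesssim[f]_q.\qedhere
\]
\end{proof}

The last lemma of this section is a form of the thresholding argument used with wavelets in \cite{SS22}. It is needed only for Theorem \ref{thm:loss} and for the examples.

\begin{lemma}\label{lem:atoms}
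Let $1\le q<\infty$.
\begin{enumerate}[(i)]
\item Let $b$ be a bounded sequence, and let $G_Q$ be $C^2$ functions supported in $3Q$ with $|G_Q|+l(Q)^2|\nabla^2G_Q|\le b_Q\,l(Q)^s$. Then $G=\sum_j\sum_{l(Q)=2^j}G_Q$ converges modulo affine functions, $\norm{G}{\ast}\lesssim\sup_Qb_Q$, and $[G]_q\lesssim\norm{b}{(q)}$.
\item Let $f$ be continuous and $\lambda>0$. Put $b_Q=a_Q(f)$ if $a_Q(f)>\lambda$, and $b_Q=0$ otherwise. If $\norm{b}{(q)}<\infty$, then $f=f^\sharp+f^\flat$ with $[f^\sharp]_q\lesssim\norm{b}{(q)}$ and $\norm{f^\flat}{\ast}\lesssim\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $k(t)=\min(t^{2-s},t^{-s})$ we have $|\Delta_2G_Q|\lesssim b_QK_Q$, where
\[
K_Q(x,h)=k\big(|h|/l(Q)\big)\big(\chi_{3Q}(x-h)+\chi_{3Q}(x)+\chi_{3Q}(x+h)\big).
\]
Lemma \ref{lem:affine} gives the convergence. Since $\sum_QK_Q\lesssim1$, we get the bound for $\norm{G}{\ast}$ and, by H\"older's inequality, $|\Delta_2G|^q\lesssim\sum_Qb_Q^qK_Q$. Integrate this over $R\times\{|h|\le l(R)\}$, with $R\in\D$, against $|h|^{-d}dh\,dx$. A cube with $l(Q)\le l(R)$ contributes only if $Q\subseteq5R$, and then it contributes at most $Cb_Q^q|Q|$. Of each larger size, a bounded number of cubes contribute, each at most $Cb_Q^q|R|(l(R)/l(Q))^{2-s}$. This proves (i).

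For (ii), take for each $j$ a smooth partition of unity $\{\zeta_Q\}_{l(Q)=2^j}$, where $\zeta_Q$ is supported in $3Q$ and is a rescaled copy of a fixed function. The functions $G_Q=\zeta_Qf_j$ satisfy the size condition in (i) with the sequence $Ca(f)$. This sequence is bounded, so $\nabla^2S_jf\to0$ as $j\to\infty$, and hence $\Delta_2f=\sum_Q\Delta_2G_Q$. Let $f^\sharp$ be the sum of the $G_Q$ with $a_Q(f)>\lambda$. Then $f^\flat=f-f^\sharp$ has the same second differences as the sum of the remaining $G_Q$, and (i) applies to both sums.
\end{proof}

\section{The Pointwise Result}\label{sec:pointwise}

All our upper bounds come from the following statement. It says that the excess of $f$ over $\eps$ can be removed entirely by a correction which is no larger than the envelope of that excess.

\begin{thm}\label{thm:pointwise}
Let $0<\beta<s<2$. There is $\alpha=\alpha(d,s,\beta)>0$ with the following property. Let $f$ be continuous on $\R^d$, let $\eps\ge0$, and put $e_Q=(\omega_Q(f)-\eps)_+$. If $e^*_Q<\infty$ for all $Q$, there is a continuous function $g$ such that
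\[
\norm{f-g}{\ast}\le\eps\qquad\text{and}\qquad\omega_Q(g)\lesssim e_Q^*,\quad Q\in\D.
\]
\end{thm}

It is essential here that $\beta$ can be close to $s$, since Lemma \ref{lem:envelope} requires $\beta>d/q$. The smallness of $\alpha$ is harmless.

Fix $\beta$, put $\sigma=\min\{s-\beta,(2-s)/4\}$, and let $0<\alpha\le\sigma/4$. We call $m\colon\R^d\times(0,\infty)\to(0,\infty)$ \emph{admissible} if
\begin{align}
(t/t')^\beta\,m(x,t)&\le m(x,t')\le(t'/t)^\alpha\,m(x,t),&&0<t\le t',\label{eq:adm1}\\
m(z,t)&\le\big(1+\alpha|z-x|/t\big)^2\,m(x,t),&&x,z\in\R^d.\label{eq:adm2}
\end{align}
In that case $t^\beta m(x,t)$ is bounded on bounded sets.

\begin{lemma}\label{lem:step}
There are $\alpha\in(0,\sigma/4]$, $\kappa\in(0,1)$ and $C$, depending only on $d,s,\beta$, for which the following holds. Let $m$ be admissible, let $\eps\ge0$, and let $f$ be a continuous function with $|\Delta_2f(x,h)|\le\eps+m(x,|h|)$ for all $(x,h)$. Then there is a continuous $g$ such that, for all $(x,h)$,
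\[
|\Delta_2g(x,h)|\le C\,m(x,|h|),\qquad|\Delta_2(f-g)(x,h)|\le\eps+(1-\kappa)\,m(x,|h|).
\]
\end{lemma}

\begin{proof}
The number $\alpha$ will be chosen at the end of Step 3. No implicit constant in this proof depends on it.

\emph{Step 1: the correction.} Put $w=\eps+m$ and $\theta=m/w\le1$. Both are admissible. Indeed, each has the form $\Phi(m)$, where $\Phi$ is nondecreasing and $\Phi(\lambda u)\le\lambda\Phi(u)$ for $\lambda\ge1$. If $|z-x|\le2^j$ and $|h|\le2^j$, then
\[
|D_hf(z)|\le|h|^sw(z,|h|)\le2^{js}w(z,2^j)\lesssim2^{js}w(x,2^j).
\]
Hence \eqref{eq:Aj} gives
\begin{equation}\label{eq:Aw}
A_jf\lesssim w(\cdot,2^j).
\end{equation}
Define
\[
\theta_j=\phi_j*\theta(\cdot,2^j),\qquad u_j=\sum_{i\le j}4^{\alpha(i-j)}f_i.
\]
The function $g$ will be a small multiple of $\sum_j\theta_ju_j$. By \eqref{eq:Aw}, \eqref{eq:adm1} and $\beta<s$, the series for $u_j$ converges locally uniformly, and
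\begin{equation}\label{eq:uj}
|u_j|\lesssim2^{js}w(\cdot,2^j).
\end{equation}
The function $\theta_j$ is at most $1$ and satisfies \eqref{eq:adm2} with $t=2^j$. Also, $|\theta(z,2^j)-\theta(x,2^j)|\lesssim\alpha\,\theta(x,2^j)$ for $|z-x|\le2^j$, and the derivatives of $\phi_j$ have integral zero. Thus
\begin{equation}\label{eq:thetaj}
\theta_j\simeq\theta(\cdot,2^j),\qquad|\nabla^k\theta_j|\lesssim\alpha\,2^{-jk}\,\theta(\cdot,2^j),\quad k=1,2.
\end{equation}

\emph{Step 2: the second differences of each term.} Fix $(x,h)$ and write $T_j=\Delta_2(\theta_ju_j)(x,h)$. Replacing $f$ by $2^{-ks}f(2^k\cdot)$ and $m$ by $m(2^k\cdot,2^k\cdot)$ only shifts the index $j$ in the construction, so we may assume that $1/2<|h|\le1$. Let $\bar m,\bar w,\bar\theta$ be the values of $m,w,\theta$ at $(x,|h|)$, so that $\bar m=\bar\theta\bar w$. In Steps 2 and 3 all second divided differences are evaluated at $(x,h)$. If $\mu$ is any of $m,w,\theta$ and $|z-x|\le1$, admissibility gives
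\begin{equation}\label{eq:mu}
\mu(z,2^j)\lesssim2^{\beta|j|}\bar\mu\quad(j<0),\qquad
2^{-\beta j}\bar\mu\lesssim\mu(z,2^j)\lesssim2^{\alpha j}\bar\mu\quad(j\ge0).
\end{equation}
Since $|\theta_ju_j|\lesssim2^{js}m(\cdot,2^j)$, we get at once
\begin{equation}\label{eq:small}
|T_j|\lesssim2^{-\sigma|j|}\bar m,\qquad j<0.
\end{equation}
Next we apply \eqref{eq:Aw} and \eqref{eq:mu}, using the size of $f_i$ for negative indices and second derivatives for the others. We find
\begin{equation}\label{eq:decay}
|\Delta_2f_i|\lesssim2^{-\sigma|i|}\bar w\quad(i\in\Z),\qquad|\Delta_2S_jf|\lesssim2^{-\sigma j}\bar w\quad(j\ge0).
\end{equation}
As $\alpha\le\sigma/4$, we have $\sum_{i\in\Z}|4^{\alpha i}-1|\,2^{-\sigma|i|}\lesssim\alpha$. Consequently, for every $j\in\Z$,
\[
4^{\alpha j}\Delta_2u_j=\sum_{i\le j}4^{\alpha i}\Delta_2f_i=\Delta_2f-\Delta_2S_jf+O(\alpha\bar w).
\]
Put $\lambda_j=4^{-\alpha j}\theta_j(x)$ and $\Gamma=\bar w-\Delta_2f$, so that $0\le\Gamma\le2\bar w$. Then
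\begin{equation}\label{eq:Tj}
T_j=\lambda_j\big(\bar w-\Delta_2S_jf-\Gamma+O(\alpha\bar w)\big)+R_j,
\end{equation}
where the commutator $R_j=T_j-\theta_j(x)\Delta_2u_j$ is given by
\[
|h|^sR_j=\big(\theta_j(x+h)-\theta_j(x)\big)\big(u_j(x+h)-u_j(x-h)\big)+D_h\theta_j(x)\,u_j(x-h).
\]
Let $j\ge0$. By \eqref{eq:Aw}, \eqref{eq:mu} and the inequality $s-1+\alpha\le s/2$,
\[
|u_j(x+h)-u_j(x-h)|\lesssim\bar w\Big(\sum_{i<0}2^{-\sigma|i|}+\sum_{i=0}^j2^{i(s-1+\alpha)}\Big)\lesssim2^{js/2}\bar w.
\]
Together with \eqref{eq:uj} and \eqref{eq:thetaj}, this yields
\begin{equation}\label{eq:Rlarge}
|R_j|\lesssim\alpha\bar m\big(2^{-j(1-s/2-\alpha)}+2^{-j(2-s-2\alpha)}\big)\lesssim\alpha\,2^{-\sigma j}\bar m,\qquad j\ge0.
\end{equation}
For $j<0$ a crude bound is enough. By \eqref{eq:adm2} and \eqref{eq:mu} we have $|\theta_j(x\pm h)-\theta_j(x)|\lesssim\alpha\,4^{|j|}2^{\beta|j|}\bar\theta$, while $|u_j(x\pm h)|\lesssim\bar w$. So
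\begin{equation}\label{eq:Rsmall}
|R_j|\lesssim\alpha\,16^{|j|}\bar m,\qquad j<0.
\end{equation}
Finally, $\lambda_j\lesssim2^{-\alpha j}\bar\theta$ for $j\ge0$. Thus \eqref{eq:small}--\eqref{eq:Rlarge} show that
\begin{equation}\label{eq:upper}
|T_j|\lesssim2^{-\alpha|j|}\bar m,\qquad j\in\Z.
\end{equation}

\emph{Step 3: a lower bound for the sum.} We fix three constants, none of which depends on $\alpha$. By \eqref{eq:decay}, there is an integer $J\ge1$ such that $|\Delta_2S_jf|\le\bar w/4$ for $j\ge J$. By \eqref{eq:thetaj} and \eqref{eq:mu}, there is $c\in(0,1)$ such that $\lambda_J\bar w/2\ge3c\,\bar m$. By \eqref{eq:small}, there is an integer $K\ge1$ such that
\[
\sum_{j<-K}T_j\ge-c\,\bar m.
\]
If $\alpha$ is small, the term $O(\alpha\bar w)$ in \eqref{eq:Tj} is at most $\bar w/4$ in absolute value. Then $T_j\ge\lambda_j(\bar w/2-\Gamma)-|R_j|$ for $j\ge J$, and \eqref{eq:Rlarge} gives
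\[
\sum_{j\ge J}T_j\ge3c\,\bar m-\Gamma\sum_{j\ge J}\lambda_j-C_1\alpha\bar m.
\]
For the remaining indices we use that $\phi\ge0$. The number $\Delta_2S_jf$ is an average of the values $\Delta_2f(z,h)$ with $|z-x|\le2^j$. By the hypothesis on $f$ and \eqref{eq:adm2},
\begin{equation}\label{eq:maxprinciple}
\Delta_2S_jf\le(1+2^{j+1}\alpha)^2\,\bar w.
\end{equation}
For $-K\le j<J$ this says that $\bar w-\Delta_2S_jf\ge-C\alpha\bar w$, and in this range $\lambda_j\lesssim\bar\theta$. Hence \eqref{eq:Tj}, \eqref{eq:Rlarge} and \eqref{eq:Rsmall} give
\[
\sum_{-K\le j<J}T_j\ge-\Gamma\sum_{-K\le j<J}\lambda_j-C_2\alpha\bar m.
\]
The constants $C_1$ and $C_2$ depend only on $d,s,\beta$. We now fix $\alpha$ so small that, in addition, $(C_1+C_2)\alpha\le c$. Adding the three estimates and using $\theta_j\le1$, we obtain
\begin{equation}\label{eq:lower}
\sum_{j\in\Z}T_j\ge c\,\bar m-B\,\Gamma,\qquad\text{where }B=\sum_{j\ge-K}4^{-\alpha j}>1.
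\end{equation}

\emph{Step 4: conclusion.} For arbitrary $h$, estimate \eqref{eq:upper} reads
\[
|D_h(\theta_ju_j)(x)|\lesssim|h|^s\,m(x,|h|)\,\min\big(|h|/2^j,\,2^j/|h|\big)^\alpha.
\]
Since $s-\alpha\ge\beta$, this is $O(2^{-\alpha|j|})$ uniformly for bounded $x$ and $h$. By Lemma \ref{lem:affine}, the series $g=B^{-1}\sum_j\theta_ju_j$ converges modulo affine functions, and $|\Delta_2g(x,h)|\le Cm(x,|h|)$. By \eqref{eq:lower}, at every $(x,h)$,
\[
\Delta_2(f-g)=\bar w-\Gamma-\frac1B\sum_jT_j\le\bar w-\frac cB\,\bar m.
\]
Replacing $f$ by $-f$ leaves $\theta_j$ unchanged and changes the sign of $u_j$. So the same bound holds for $-\Delta_2(f-g)$, and the lemma follows with $\kappa=c/B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
Take $\alpha$ from Lemma \ref{lem:step}. If $\norm{f}{\ast}\le\eps$ we let $g=0$. Otherwise the function
\[
m(x,t)=\sup_{y\in\R^d,\ k\ne0}\big(|\Delta_2f(y,k)|-\eps\big)_+\frac{t^\alpha|k|^\beta}{\rho^{\alpha+\beta}},\qquad\rho=\max\{t,|k|,\alpha|x-y|\},
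\]
is positive. We claim that
\begin{equation}\label{eq:mstar}
m(x,|h|)\le(4/\alpha)^2\,e_P^*,\qquad(x,h)\in W_P.
\end{equation}
Given $(y,k)\in W_Q$, let $R$ be the smallest dyadic cube containing $P$ with $l(R)\ge\max\{l(Q),|x-y|\}$. Then $Q\subseteq3R$, and $l(R)\le4\rho/\alpha$ for $t=|h|$. As $\alpha+\beta\le2$, the claim follows. In particular $m$ is finite.

Each of the functions $t^\alpha\rho^{-\alpha-\beta}$ satisfies \eqref{eq:adm1}, because $\rho$ and $t/\rho$ are nondecreasing in $t$. It satisfies \eqref{eq:adm2}, because $\rho\ge t$ and $\rho$ is $\alpha$-Lipschitz in $x$. Hence $m$ is admissible. Choosing $(y,k)=(x,h)$ shows that $|\Delta_2f(x,h)|\le\eps+m(x,|h|)$.

We now apply Lemma \ref{lem:step} repeatedly, with the admissible functions $(1-\kappa)^nm$. This produces $g^{(0)},g^{(1)},\dots$ such that
\[
|\Delta_2g^{(n)}|\le C(1-\kappa)^nm,\qquad\big|\Delta_2\big(f-g^{(0)}-\dots-g^{(n)}\big)\big|\le\eps+(1-\kappa)^{n+1}m.
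\]
By Lemma \ref{lem:affine}, $g=\sum_ng^{(n)}$ converges modulo affine functions. It satisfies $|\Delta_2(f-g)|\le\eps$ and $|\Delta_2g|\le(C/\kappa)\,m$, and \eqref{eq:mstar} finishes the proof.
\end{proof}

\section{From Pointwise to Carleson Estimates}\label{sec:carleson}

To compare $N_q$ with $C$ and $L_q$ we need to know that an excess at one point persists on a set of definite size. For $s=1$, the modulus of continuity of $\Delta_2f$ contains a logarithm (see \cite[Lemma 1]{NS20}), which would spoil the critical case. A symmetry argument avoids it.

\begin{lemma}\label{lem:thick}
Let $\norm{f}{\ast}<\infty$ and $\eps\ge0$. Put $q_0=(d+1)/s$, and for $q\ge1$ put $p=q+2d/s$. Then
\[
N_{q_0}(f,\eps)^{q_0}\lesssim\norm{f}{\ast}^{q_0}\,C(f,\eps),\qquad
N_p(f,\eps)^p\lesssim\norm{f}{\ast}^{p-q}\,L_q(f,\eps)^q.
\]
\end{lemma}

\begin{proof}
We may assume that $\norm{f}{\ast}=1$ and $\eps<1$. Let $Q\in\D$ have $e_Q=\omega_Q(f)-\eps>0$, and rescale so that $l(Q)=1$. Changing the sign of $f$ if necessary, pick $z_0=(x_0,h_0)\in W_Q$ with $\Delta_2f(z_0)>\eps+e_Q/2$. The function $G(x,h)=D_hf(x)-\eps|h|^s$ satisfies $G(z_0)\ge e_Q/8$. For $v=(v',v'')\in\R^{2d}$ with $|v|\le1/4$, the quantity $G(z_0+v)-2G(z_0)+G(z_0-v)$ equals
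\[
D_{v'+v''}f(x_0+h_0)-2D_{v'}f(x_0)+D_{v'-v''}f(x_0-h_0)+O(|v|^2),
\]
and so it is $O(|v|^s)$. Thus there is $c\in(0,1/4)$ such that, whenever $|v|\le c\,e_Q^{1/s}$, we have $G\ge e_Q/16$ at one of the two points $z_0\pm v$. At that point $\Delta_2f-\eps\ge e_Q/32$.

This inequality therefore holds on at least half of the ball of radius $c\,e_Q^{1/s}$ about $z_0$ in $\R^{2d}$. It also holds on at least half of the section of this ball by the $(d+1)$-dimensional space $\R^d\times\R h_0$, on which $(x,h)\mapsto(x,|h|)$ is an isometry. Undoing the scaling, we get
\begin{align*}
e_Q^{p}\,|Q|&\lesssim\int_{3Q}\int_{l(Q)/4\le|h|\le2l(Q)}(|\Delta_2f|-\eps)_+^q\,\frac{dh\,dx}{|h|^d},\\
e_Q^{q_0}|Q|&\lesssim\int_{3Q}\int_{l(Q)/4}^{2l(Q)}\chi_{A(f,\eps)}(x,t)\,\frac{dt\,dx}t.
\end{align*}
The domains of integration have bounded overlap, and for $Q\subseteq R$ they lie in the box over $3R$. Summing over $Q\subseteq R$ gives the lemma.
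\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:range}]
Write $e_Q=(\omega_Q(f)-\eps)_+$. If $\norm{f-g}{\ast}\le\eps$, then $e_Q\le\omega_Q(g)$ for every $Q$. By Lemma \ref{lem:compare}(iii),
\begin{equation}\label{eq:necessary}
N_p(f,\eps)\lesssim E_q(f,\eps)\qquad\text{whenever }p\ge q\text{ and }p>d/s.
\end{equation}
For $q>d/s$ this gives one half of (a). Conversely, suppose that $N_q(f,\eps)<\infty$. Choose $\beta\in(d/q,s)$, and take $\alpha$ from Theorem \ref{thm:pointwise}. By Lemma \ref{lem:envelope} the envelope $e^*$ is bounded, so that theorem provides $g$ with $\norm{f-g}{\ast}\le\eps$ and
\[
[g]_q\lesssim\norm{\omega(g)}{(q)}\lesssim\norm{e^*}{(q)}\lesssim\norm{e}{(q)}=N_q(f,\eps).
\]
If $q\ge q_0=(d+1)/s$, we combine this with $e_Q\le\norm{f}{\ast}$ and Lemma \ref{lem:thick} to get
\[
E_q(f,\eps)^q\lesssim N_q(f,\eps)^q\le\norm{f}{\ast}^{q-q_0}N_{q_0}(f,\eps)^{q_0}\lesssim\norm{f}{\ast}^q\,C(f,\eps).\qedhere
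\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $d=s=1$ and $q=2$. By Theorem \ref{thm:Str}, $E(f,\eps)\simeq E_2(f,\eps)$. Since $q>d/s$ and $q=(d+1)/s$, the estimates just proved give Theorem \ref{thm:main} and the first assertion of the corollary. In particular $\dist(f,\IBMO)\le\eps_0(f)$. On the other hand, for $\eps'>\eps$, Chebyshev's inequality gives $C(f,\eps')\lesssim(\eps'-\eps)^{-2}N_2(f,\eps)^2$. So $E(f,\eps)=\infty$ for $\eps<\eps_0(f)$. Hence a best approximation is precisely a function $g\in\IBMO$ with $\norm{f-g}{\ast}\le\eps_0(f)$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{thm:loss}]
If $\norm{f-g}{\ast}\le\eps$, then $(|\Delta_2f|-\eps)_+\le|\Delta_2g|$. Hence $L_q(f,\eps)\le E_q(f,\eps)$.

For the other estimate, we may assume that $\eps=1$ and $0<L=L_q(f,1)<\infty$. Apply Lemma \ref{lem:atoms}(ii) with $\lambda=2C_0$, for which $b\le2(a(f)-C_0)_+$. By Lemma \ref{lem:compare}(i), we get $f=f^\sharp+f^\flat$ with $[f^\sharp]_q\lesssim L$ and $\norm{f^\flat}{\ast}\lesssim1$. Moreover $L_q(f^\flat,1)\le L+[f^\sharp]_q\lesssim L$.

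Let $p=q+2d/s$. Lemma \ref{lem:thick} gives $N_p(f^\flat,1)^p\lesssim L^q$. By Theorem \ref{thm:range}(a) with exponent $p$, there is $g$ with $\norm{f^\flat-g}{\ast}\le1$ and $\norm{a(g)}{(p)}^p\lesssim[g]_p^p\lesssim L^q$. Now apply Lemma \ref{lem:atoms}(ii) to $g$, with $\lambda$ a small multiple of $\delta$. This time $b_Q^q\le\lambda^{q-p}a_Q(g)^p$, so $g=g^\sharp+g^\flat$ with
\[
\norm{g^\flat}{\ast}\le\delta,\qquad[g^\sharp]_q^q\lesssim\delta^{-2d/s}L^q.
\]
Then $\norm{f-f^\sharp-g^\sharp}{\ast}\le1+\delta$ and $[f^\sharp+g^\sharp]_q\lesssim\delta^{-2d/(sq)}L$.
\end{proof}

\section{The Sharpness of the Exponents}\label{sec:sharp}

We write $\mathbf e$ for the first coordinate vector of $\R^d$.

\begin{proof}[End of the proof of Theorem \ref{thm:range}(a)]
Let $q\le d/s$ and fix an integer $k\ge3$. Divide $R=[0,1)^d$ into $2^{kd}$ equal dyadic cubes, select the one whose lowest corner is the centre of $R$, and repeat the procedure in each of the others. After finitely many rounds the selected cubes form a disjoint family $\mathcal F$ of total measure at least $1/2$.

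Fix $\psi\in C_c^\infty((0,1)^d)$ equal to $1$ at the centre of the unit cube. Let $\psi_Q$ be its translate and dilate adapted to $Q$, and put $f=\sum_{Q\in\mathcal F}l(Q)^s\psi_Q$. Since the cubes are disjoint, Lemma \ref{lem:atoms}(i) gives $E_q(f,\eps)\le[f]_q\lesssim1$ for every $\eps\ge0$, uniformly in $k$.

Suppose that $Q$ was selected when the cube $R$ was divided. There are $k-2$ dyadic cubes $P\supsetneq Q$ with $l(P)\le l(R)/4$, and different cubes $Q$ give different cubes $P$. Let $x$ be the centre of $Q$ and let $h=(l(P)-l(Q)/2)\,\mathbf e$, so that $(x,h)\in W_P$. The points $x\pm h$ lie in $R$, and their first coordinates are multiples of $l(Q)$. Every selected cube that meets $R$ has side at most $l(Q)$, so $f(x\pm h)=0$. Hence $\omega_P(f)\ge2(l(Q)/l(P))^s$. As $\mathcal F$ is finite, for all small $\eps\ge0$ and all these pairs $Q,P$ we have
\[
(\omega_P(f)-\eps)_+^q\,|P|\ge\Big(\frac{l(Q)}{l(P)}\Big)^{sq}|P|\ge|Q|.
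\]
Thus $N_q(f,\eps)^q\ge(k-2)/2$, and $k$ is arbitrary.
\end{proof}

The other two examples are built from a function whose second differences exceed $1$ on a set as thin as Lemma \ref{lem:thick} allows.

\begin{lemma}\label{lem:block}
There are $t_0\in(0,1/2)$ and $c,C>0$ such that, for each small $r>0$, one can find a smooth $\Z^d$-periodic function $F^r$ with $|F^r|\le C$ and a set $Z_r$ of pairs $(x,h)$ with the following properties.
\begin{enumerate}[(i)]
\item $|\Delta_2F^r|\le1+Cr^s$ everywhere, and $|\Delta_2F^r|\le1-cr^s$ outside $Z_r$.
\item $|\Delta_2F^r(\nu,t_0\mathbf e)|\ge1+cr^s$ for all $\nu\in\Z^d$.
\item If $Z_r'=\{(x,|h|)\colon(x,h)\in Z_r\}$, then for every cube $Q$,
\[
\int_Q\int_{|h|\le l(Q)}\chi_{Z_r}\frac{dh\,dx}{|h|^d}\le Cr^{2d}|Q|,\qquad
\int_Q\int_0^{l(Q)}\chi_{Z_r'}\frac{dt\,dx}t\le Cr^{d+1}|Q|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U(x)=\cos2\pi x_1$, so that $\Delta_2U(x,h)=-4U(x)\sin^2(\pi h_1)/|h|^s$. The function $4\sin^2(\pi t)/t^s$ attains its maximum $M$ over $t>0$ at a single point $t_0\in(0,1/2)$, and it increases on $(0,t_0)$. Thus $\norm{U}{\ast}=M$. Put $t_1=(4/5)^{1/s}t_0$. There are $t_2>t_0$ and $c_0>0$ such that $|\Delta_2U|\le M-c_0$ unless $t_1\le|h|\le t_2$.

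Take a smooth $\psi$ supported in the unit ball with $0\le\psi\le\psi(0)=1$. Put $\Psi(x)=\sum_{\nu\in\Z^d}\psi((x-\nu)/r)$ and
\[
V(x)=\gamma r^s\big(\Psi(x)-\Psi(x-t_0\mathbf e)-\Psi(x+t_0\mathbf e)\big).
\]
For small $r$ this is a sum of disjoint bumps centred at the points of $X=\Z^d+\{0,\pm t_0\mathbf e\}$. Hence $|V|\le\gamma r^s$ and $|\nabla^2V|\lesssim\gamma r^{s-2}$, and we can fix $\gamma>0$, independent of $r$, so that $\norm{V}{\ast}\le c_0$. Let $Z_r$ be the set of $(x,h)$ with $t_1\le|h|\le t_2$ such that $x$ and at least one of $x\pm h$ are within distance $r$ of $X$. Write $\eta=\gamma r^s/t_0^s$.

If $|h|\notin[t_1,t_2]$, then $|\Delta_2(U+V)|\le M$. If $|h|\in[t_1,t_2]$, then $|D_hV(x)|\le4\gamma r^s$, and this improves to $2\gamma r^s$ outside $Z_r$. So $|\Delta_2(U+V)|$ is at most $M+5\eta$ everywhere and at most $M+5\eta/2$ outside $Z_r$. At the points $(\nu,t_0\mathbf e)$ it equals $M+4\eta$. Therefore $F^r=(U+V)/(M+3\eta)$ satisfies (i) and (ii).

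In (iii) only cubes with $l(Q)\ge t_1$ matter. The $r$-neighbourhood of $X$ fills a proportion $O(r^d)$ of such a cube. Moreover, if $(x,h)\in Z_r$, then $h$ is within $2r$ of a fixed finite subset of $X-X$. This confines $h$ to a set of measure $O(r^d)$ and $|h|$ to a set of length $O(r)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:loss}]
By Lemma \ref{lem:block}, $L_q(F^r,1)\lesssim r^{s+2d/q}$. Let $\delta=cr^s/2$. If $\norm{F^r-g}{\ast}\le1+\delta$, then $[g]_q\gtrsim\norm{g}{\ast}\ge\delta$, by Lemmas \ref{lem:compare}(iii) and \ref{lem:block}(ii). Hence
\[
E_q(F^r,1+\delta)\gtrsim\delta^{-2d/(sq)}L_q(F^r,1)>0.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:range}(b)]
Let $r_n=r_0\,(n\log^2(n+1))^{-1/(d+1)}$ for $n\ge1$, with $r_0$ small, and let $\tau_n=cr_n^s/4<1$. We shall take
\[
f=\sum_{n\ge1}f^{(n)},\qquad f^{(n)}(x)=2^{-k_ns}F^{r_n}(2^{k_n}x),
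\]
for suitable integers $0\le k_1<k_2<\cdots$. The series converges uniformly.

Each $\Delta_2F^r(x,h)$ tends to $0$, uniformly in $x$, both as $|h|\to0$ and as $|h|\to\infty$. So, starting from $H_0=\infty$, we can choose alternately $k_n$ large and $0<H_n<\min(1,H_{n-1}/2)$ small so that
\[
|\Delta_2f^{(n)}|\le2^{-n}\tau_n\ \text{ if }|h|>H_{n-1},\qquad
\sum_{i\le n}|\Delta_2f^{(i)}|\le\tau_{n+1}\ \text{ if }|h|\le H_n.
\]
It follows that
\begin{equation}\label{eq:band}
|\Delta_2f-\Delta_2f^{(n)}|\le2\tau_n=cr_n^s/2\qquad\text{if }H_n<|h|\le H_{n-1}.
\end{equation}
By Lemma \ref{lem:block}(i), $\norm{f}{\ast}<\infty$ and $A(f,1)\subseteq\bigcup_n2^{-k_n}Z_{r_n}'$. The estimates in Lemma \ref{lem:block}(iii) are invariant under dilations, so $C(f,1)\lesssim\sum_nr_n^{d+1}<\infty$.

The step $h=2^{-k_n}t_0\mathbf e$ belongs to the range in \eqref{eq:band}, because $|\Delta_2f^{(n)}|<1$ outside that range. Hence $|\Delta_2f(2^{-k_n}\nu,h)|\ge1+cr_n^s/2$ for all $\nu\in\Z^d$. Consider the generation of dyadic cubes with $l(Q)/2<|h|\le l(Q)$; it is different for each $n$. The cubes of this generation with $\omega_Q(f)-1\ge cr_n^s/2$ fill a proportion at least $t_0^d$ of the unit cube. Thus
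\[
N_p(f,1)^p\gtrsim\sum_nr_n^{sp}=\infty,\qquad 1\le p<(d+1)/s.
\]
Given $q<(d+1)/s$, choose such a $p$ larger than $q$ and $d/s$. Then \eqref{eq:necessary} shows that $E_q(f,1)=\infty$.
\end{proof}

\section{An Application to Sobolev Spaces}\label{sec:sobolev}

In this section $d=s=1$, $1<p<\infty$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. We use three classical facts. The first is the Fefferman--Stein inequality \cite{FS71}: $\mathcal M$ is bounded on $L^a(\ell^b)$ for $1<a,b<\infty$. The second is the Littlewood--Paley inequality (see \cite{Ste93}): if $\psi\in C_c^\infty$ has integral zero and $\psi_j=2^{-j}\psi(2^{-j}\cdot)$, then $\norm{(\sum_j|\psi_j*u|^2)^{1/2}}{L^p}\lesssim\norm{u}{L^p}$. The third is the martingale square function inequality (see \cite{BM99}): a dyadic martingale that starts at $0$ and has square function in $L^p$ converges in $L^p$, and the norm of its limit is at most a constant times that of its square function.

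For a sequence $a$ put $\langle a\rangle=(\sum_{J\in\D}a_J^2\chi_J)^{1/2}$.

\begin{lemma}\label{lem:Lp}
If $\alpha>0$ and $\max(1/p,1/2)<\beta<1$, then $\norm{\langle a^*\rangle}{L^p}\lesssim\norm{\langle a\rangle}{L^p}$.
\end{lemma}

\begin{proof}
Choose $r$ with $1/\beta<r<\min(p,2)$. Let $\gamma=\min(\alpha,\beta-1/r)$ and $b_i=\sum_{|Q|=2^i}a_Q\chi_Q$. If $x\in P\subseteq R$, $Q\subseteq3R$ and $|Q|=2^i$, then $a_Q^r\le(3|R|/|Q|)\,\mathcal M(b_i^r)(x)$. Since $|R|\ge\max(|P|,|Q|/2)$, for $|P|=2^j$ we get
\[
a_P^*\lesssim\sup_i2^{-\gamma|i-j|}\mathcal M(b_i^r)(x)^{1/r},\qquad x\in P.
\]
Hence $\langle a^*\rangle^2\lesssim\sum_i\mathcal M(b_i^r)^{2/r}$. Now apply the Fefferman--Stein inequality in $L^{p/r}(\ell^{2/r})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Fix $\beta$ as in Lemma \ref{lem:Lp} and $\alpha$ as in Theorem \ref{thm:pointwise}, and let $e_J=(\omega_J(f)-\eps)_+$.

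Suppose that $g'\in L^p$ and $\norm{f-g}{\ast}\le\eps$. Let $\psi$ be the compactly supported primitive of $\phi_{-1}-\phi$, and let $\tilde\psi=\phi'$. Both are odd, and
\[
2^{-j}(\phi_{j-1}-\phi_j)*g=\psi_j*g',\qquad2^j\phi_j''*g=\tilde\psi_j*g'.
\]
The factorisations that led to \eqref{eq:Aj} show that, on each $J\in\D$ of length $2^j$,
\[
a_J(g)\lesssim\mathcal M(\psi_j*g')+\mathcal M(\tilde\psi_j*g').
\]
By the first two facts above, $\norm{\langle a(g)\rangle}{L^p}\lesssim\norm{g'}{L^p}$. Lemma \ref{lem:compare}(ii) gives $e_J\le\omega_J(g)\lesssim a(g)^*_J$, so Lemma \ref{lem:Lp} yields $\norm{\langle e\rangle}{L^p}\lesssim\norm{g'}{L^p}$.

Conversely, suppose that $N=\norm{\langle e\rangle}{L^p}$ is finite. By Lemma \ref{lem:Lp} and Theorem \ref{thm:pointwise}, there is a continuous $g$ with $\norm{f-g}{\ast}\le\eps$ and $\norm{\langle\omega(g)\rangle}{L^p}\lesssim N$. The slopes of the chords of $g$ over dyadic intervals form a martingale. Its jump from an interval $J$ with midpoint $x_J$ to either half of $J$ has size $|\Delta_2g(x_J,|J|/2)|/2$, which is at most $\omega_J(g)$ by continuity. Let $c_n^+$ and $c_n^-$ be the slopes over $I_n^+=[0,2^n)$ and $I_n^-=[-2^n,0)$. By the square function inequality, $g$ is locally absolutely continuous and
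\[
\norm{g'-c_n^\pm}{L^p(I_n^\pm)}\lesssim N.
\]
Since $\omega_J(g)\lesssim|J|^{-1/p}N$, both $c_{n+1}^\pm-c_n^\pm$ and $c_n^+-c_n^-=\Delta_2g(0,2^n)$ are $O(2^{-n/p}N)$. So the two sequences have a common limit $c$, and $\norm{g'-c}{L^p}\lesssim N$ by Fatou's lemma. The function $g(x)-cx$ is the required approximation.
\end{proof}

\section{Open Problems}\label{sec:open}

\textbf{1.} When $q\le d/s$, Theorem \ref{thm:loss} determines $E_q$ only up to a factor $1+\delta$ in the error. This range includes approximation of Zygmund functions on $\R^d$, $d\ge2$, by functions with gradient in $\BMO$. We have shown that neither $N_q$ nor $L_q$ is then comparable to $E_q$, but we have no explicit quantity to replace them. We also do not know whether the one-sided bound $E_q\lesssim N_q$ survives.

\medskip

\textbf{2.} Inequality \eqref{eq:maxprinciple} depends on the positivity of the mollifier, and positive kernels approximate only to second order. For this reason our argument stops at $s<2$. Does Theorem \ref{thm:range} hold for every $s>0$, with the higher order differences used in \cite{DSYYZ25}?

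\begin{thebibliography}{DSYYZ26}

\bibitem[BM99]{BM99} R.~Ba\~nuelos and C.~N.~Moore, \emph{Probabilistic Behavior of Harmonic Functions}, Birkh\"auser, 1999.

\bibitem[CV12]{CV12} P.~Constantin and V.~Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012), 1289--1321.

\bibitem[DSYYZ25]{DSYYZ25} F.~Dai, E.~Saksman, D.~Yang, W.~Yuan and Y.~Zhang, Difference and wavelet characterizations of distances from functions in Lipschitz spaces to their subspaces, arXiv:2505.16116.

\bibitem[DSYYZ26]{DSYYZ26} F.~Dai, E.~Saksman, D.~Yang, W.~Yuan and Y.~Zhang, Critical-index characterization of distances to non-dense subspaces in Lipschitz spaces via convolution operator families, arXiv:2612.03937.

\bibitem[Dor85]{Dor85} J.~R.~Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

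\bibitem[FS71]{FS71} C.~Fefferman and E.~M.~Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971), 107--115.

\bibitem[FJ90]{FJ90} M.~Frazier and B.~Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem[GZ93]{GZ93} P.~G.~Ghatage and D.~Zheng, Analytic functions of bounded mean oscillation and the Bloch space, \emph{Integral Equations Operator Theory} 17 (1993), 501--515.

\bibitem[HZ26]{HZ26} B.~Hu and X.~Zhou, The closure of $H^\infty$ in the Bloch space and a Zygmund analogue, arXiv:2612.09239.

\bibitem[Jon89]{Jon89} P.~W.~Jones, Square functions, Cauchy integrals, analytic capacity, and harmonic measure, in \emph{Harmonic Analysis and Partial Differential Equations}, Lecture Notes in Math. 1384, Springer, 1989, 24--68.

\bibitem[KNV07]{KNV07} A.~Kiselev, F.~Nazarov and A.~Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007), 445--453.

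\bibitem[M\"ul99]{Mul99} S.~M\"uller, A sharp version of Zhang's theorem on truncating sequences of gradients, \emph{Trans. Amer. Math. Soc.} 351 (1999), 4585--4597.

\bibitem[NS20]{NS20} A.~Nicolau and O.~Soler i Gibert, Approximation in the Zygmund class, \emph{J. London Math. Soc.} 101 (2020), 226--246; arXiv:1809.11126.

\bibitem[SS22]{SS22} E.~Saksman and O.~Soler i Gibert, Approximation in the Zygmund and H\"older classes on $\R^n$, \emph{Canad. J. Math.} 74 (2022), 1745--1770.

\bibitem[Ste93]{Ste93} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem[Str80]{Str80} R.~S.~Strichartz, Bounded mean oscillation and Sobolev spaces, \emph{Indiana Univ. Math. J.} 29 (1980), 539--558.

\bibitem[Tao01]{Tao01} T.~Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \emph{Internat. Math. Res. Notices} (2001), no.~6, 299--328.

\end{thebibliography}

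\end{document}
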